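\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}\newcommand{\fP}{\mathfrak P}\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\LCM}{LCM}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Gr}{Gr}

\title{The Least Common Multiple of the Values of a Norm Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a norm form of degree $d$ in $n$ variables, $2\le n<d$, with finitely many rational symmetries. We study the least common multiple of its values at points of size at most $X$. The analogue of Cilleruelo's conjecture predicts that its logarithm is asymptotic to $(d-n)\kappa_FX^n\log X$ for an explicit density $\kappa_F$. We prove the predicted upper bound and the predicted order of magnitude for every $F$. We prove the asymptotic formula for binary cubic and quartic forms that define a Galois field. Assuming Vojta's height inequality, whose proof was recently announced, we obtain it for every number field as soon as $n>d/2$. This includes every irreducible binary cubic form.
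\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{LCM of consecutive polynomial values}
The prime number theorem says that $\log\LCM\{1,\dots,N\}\sim N$. For an irreducible $f\in\Z[t]$ of degree $d\ge2$, Cilleruelo \cite{Ci} conjectured that
\[
\log\LCM\{f(1),\dots,f(N)\}\sim(d-1)N\log N,
\]
and proved this for $d=2$. Maynard and Rudnick \cite{MR} found the order of magnitude for all $d$, and Sah \cite{Sa} improved their constant. The difficulty for $d\geq 3$ is that a prime much larger than $N$ can divide two of the values.

\subsection{LCM of multivariate polynomial values}
In connection with a question of Shparlinski, Kimmel \cite{Ki} asked for the asymptotics of
\[
\psi_F(N)=\log\LCM\{F(x,y):0<F(x,y)\le N\},\qquad F\in\Z[x,y],
\]
and found the order of magnitude for quadratic $F$. A conditional result for quadratics over number fields appears in \cite{Vi}. Here we consider higher degrees, where the values form a thin set and the difficulty of Cilleruelo's conjecture returns.

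Let $K$ be a number field of degree $d$ and let $2\le n<d$. Put $\ell(v)=\alpha_1v_1+\dots+\alpha_nv_n$, where the $\alpha_i\in\cO_K$ are linearly independent over $\Q$. By a \emph{norm form} we mean a form $F\in\Z[v_1,\dots,v_n]$, irreducible over $\Q$, which is a rational multiple of $N_{K/\Q}\,\ell(v)$. We always assume that the group
\[
\cG=\{M\in \mathrm{PGL}_n(\Q):F\circ M\in\Q^*F\}
\]
is finite. This group permutes the conjugates of $\ell$ up to scalars, so it is finite unless multiplication by some irrational element of $K$ preserves $\ell(\Q^n)$. The assumption therefore holds for all irreducible binary forms of degree $d\ge3$, and for all the forms $N_{\Q(\theta)/\Q}(v_1+v_2\theta+\dots+v_n\theta^{n-1})$.

Let $\Omega=[-1,1]^n$. For binary forms taking positive values we also allow $\Omega=\{0<F\le1\}$. Define
\[
L_F(X)=\log\LCM\{|F(v)|:v\in\Z^n\cap X\Omega,\ v\ne0\}.
\]
With the second choice of $\Omega$ we have $\psi_F(N)=L_F(N^{1/d})$.

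\subsection{A random model}
A random set of about $R$ integers up to $N$, where $R\to\infty$ and $R=o(N)$, has $\log\LCM\sim R\log(N/R)$ \cite{CRSZ}. Values of $F$ at proportional vectors, or at vectors related by $\cG$, have the same large prime factors and should be counted once. So let $R_F(X)$ be the number of $\cG$-orbits in $\PP^{n-1}(\Q)$ represented by a nonzero vector of $\Z^n\cap X\Omega$. We will see that
\[
R_F(X)\sim\kappa_FX^n,\qquad \kappa_F>0.
\]
For example, $\kappa_F=2^{n-1}/\zeta(n)$ when $\Omega$ is the cube and $\cG$ is trivial. The model predicts
\begin{equation}\label{eq:main}
L_F(X)\sim(d-n)\,\kappa_FX^n\log X .
\end{equation}
This is the multivariate form of Cilleruelo's conjecture.

\subsection{Main results}
Our first two theorems are unconditional.

\begin{theorem}\label{thm1}
For every $F$ as above,
\[
X^n\log X\ll L_F(X)\le\big((d-n)\kappa_F+o(1)\big)X^n\log X .
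\]
\end{theorem}

\begin{remark}
In particular $\psi_F(N)\asymp N^{2/d}\log N$ for every irreducible binary form of degree $d\ge3$ that takes positive values.
\end{remark}

\begin{theorem}\label{thm2}
If $F$ is a binary cubic or quartic form and $K/\Q$ is Galois, then \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
For example,
\[
\psi_{x^4+y^4}(N)\sim\frac{3\,\Gamma(1/4)^2}{16\,\pi^{5/2}}\,\sqrt N\log N .
\]
\end{remark}

For general fields we use the case of Vojta's main conjecture \cite{Vo} with empty divisor.

\medskip\noindent
\textbf{(V)} \emph{Let $V$ be a smooth projective geometrically irreducible variety over $\Q$ with canonical class $K_V$. Let $A$ be ample and $\epsilon>0$. Then $h_{K_V}(P)\le\epsilon h_A(P)+O(1)$ for all $P\in V(\Q)$ outside a proper Zariski closed subset.}
\medskip

A proof of Vojta's conjecture, with a formal verification, was announced by OpenAI in 2026. See \cite[Appendix A]{Eq} for the passage from that statement to this case. We have not checked that proof, so we display (V) as a hypothesis.

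\begin{theorem}\label{thm3}
Assume \textup{(V)}. If $n>d/2$, then \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
There is no condition on the Galois group. Taking $n=2$ gives $\psi_F(N)\sim\frac13\kappa_FN^{2/3}\log N$ for every irreducible binary cubic form. For example,
\[
\psi_{x^3+2y^3}(N)\sim\frac{\Gamma(1/3)^2}{2^{1/3}\pi^2\,\Gamma(2/3)}\,N^{2/3}\log N .
\]
For comparison, Maynard's theorem on prime values of incomplete norm forms of a general field \cite{May} requires $n\ge3d/4$.
\end{remark}

We do not prove Cilleruelo's original conjecture, nor \eqref{eq:main} for general $F$ with $d\ge2n$. Section \ref{sec6} explains what is missing.

As in \cite{Ci,MR}, we compare the LCM with the product of the values. Small primes are handled by lattice point counting in the manner of Greaves \cite{Gre}, Daniel \cite{Da} and Maynard \cite{May}. Theorem \ref{thm2} comes from a conic bundle on a quartic del Pezzo surface, as in Browning and Swarbrick Jones \cite{BS}.

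The main work is in Theorem \ref{thm3}. The use of (V) on blow-ups to bound common divisors is due to Silverman \cite{Si}. Applying such conjectures to products of varieties goes back to Caporaso, Harris and Mazur \cite{CHM} and to McKinnon \cite{Mc}. We attach to each large shared prime a subspace spanned by short lattice vectors. Using (V) on products of Grassmannians, we show that along a short segment these subspaces are given by a rational function. This forces the sharing to come from $\cG$.

\subsection{Notations and assumptions}
Scaling $F$ while keeping $\Omega$ fixed changes $L_F$ by $O(1)$, so we take $F=N_{K/\Q}\,\ell$. The letters $p,q$ denote primes, and $|v|$ is the Euclidean norm. We fix $0<\eta\le1/10$ and let $X\to\infty$. Implied constants may depend on $F$ and on the parameter $B$ of Section \ref{sec2}. They do not depend on $\eta$, except in Section \ref{sec53}. Terms $o(1)$ may depend on all fixed parameters.

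\section{Proof of the bounds in every degree}\label{sec2}

\subsection{A set of representatives}
If $jv\in X\Omega$ with $v$ primitive and $j\geq 1$, then $v\in X\Omega$ and $j\ll X$. So restricting to primitive vectors changes $L_F(X)$ by $O(X)$. For large $B$ put
\[
\Omega_B=\{v\in\Omega:|v|\le B,\ |F(v)|\ge1/B\}.
\]
The set $X\Omega\setminus X\Omega_B$ contains at most $(\epsilon_B+o(1))X^n$ integer points, where $\epsilon_B\to0$ as $B\to\infty$. This is clear for the cube. For $\Omega=\{0<F\le1\}$ it follows from Mahler's theorem \cite{Mah} that the number of solutions of $|F(x,y)|\le X^d$ is asymptotic to the (finite) area of this region. Removing these points changes $L_F(X)$ and $R_F(X)\log X$ by $O((\epsilon_B+o(1))X^n\log X)$.

From each $\cG$-orbit represented by a primitive vector in $X\Omega_B$, choose the lexicographically first such vector. Call the resulting set $\cS$. Represent the elements of $\cG$ by primitive integer matrices $M$, and let $m_0$ be the product of the numbers $|\det M|$. For primitive $v$, the content of $Mv$ divides $m_0$ and depends only on $v\bmod m_0$. This has two consequences.

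First, the ratios of values of $F$ at primitive vectors of one orbit lie in a fixed finite set. So passing to $\cS$ changes $\log\LCM$ by $O(1)$.

Second, in each class modulo $m_0$, the set $\cS$ consists of the primitive vectors in the dilate by $X$ of a fixed bounded semialgebraic set. Hence $|\cS|\sim\kappa_BX^n$ with $\kappa_B>0$. Letting $B\to\infty$ gives $R_F(X)\sim\kappa_FX^n$ with $\kappa_F=\lim\kappa_B$.

It therefore suffices to prove the theorems for fixed $B$, with $\kappa_FX^n$ replaced by $|\cS|$ and $L_F(X)$ replaced by
\[
L=\log\LCM\{|F(v)|:v\in\cS\}.
\]
For $v\in\cS$ we have $|F(v)|\asymp X^d$, and every conjugate of $\ell(v)$ has size $\asymp X$.

\subsection{The upper bound}
Let $F^\sharp(v)$ be the part of $|F(v)|$ composed of primes $p>X^{n-\eta}$. The two lemmas of this section are proved in Section \ref{sec4}.

\begin{lemma}\label{lem:small}
We have
\begin{gather}
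\sum_{v\in\cS}\log F^\sharp(v)=(d-n+\eta+o(1))\,|\cS|\log X,\label{eq:cheb}\\
\sum_{v\in\cS}\ \sum_{p\mid F(v),\ p\le X^{n-\eta}}(\ord_pF(v)-1)\log p\ll X^n.\label{eq:powers}
\end{gather}
\end{lemma}

Each prime contributes $O(\log X)$ to $L$. Therefore
\[
L\le\sum_{v\in\cS}\log F^\sharp(v)+O(X^{n-\eta}\log X).
\]
Letting $\eta\to0$ gives the upper bound in Theorem \ref{thm1}.

\subsection{The lower bound}

\begin{lemma}\label{lem:set}
If $\mathcal P$ is a set of $O(X^n)$ primes larger than $X$, then
\[
\#\{(v,p)\in\cS\times\mathcal P:p\mid F(v)\}\ll X^n\sum_{p\in\mathcal P}\frac1p+X^{n-1}|\mathcal P|^{1/n}.
\]
\end{lemma}

Let $\mathcal P$ be the set of primes dividing $F^\sharp(v)$ for some $v\in\cS$. Then $|\mathcal P|\ll X^n$, and splitting the sum at $X^{n+\eta}$ gives $\sum_{p\in\mathcal P}1/p\ll\eta+o(1)$. By \eqref{eq:cheb}, the left side in Lemma \ref{lem:set} is $\gg X^n$. For small $\eta$ we get $|\mathcal P|\gg X^n$, and hence $L\gg X^n\log X$. This completes the proof of Theorem \ref{thm1}.

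\section{Proof of the asymptotic formulas}\label{sec3}
Only the lower bound remains. For $P\ge X^{n-\eta}$ define
\begin{align*}
\mathcal M(P)&=\{v\in\cS: F(v)\text{ has a prime factor in }(X^{n-\eta},P]\},\\
\mathcal C(P)&=\{v\in\cS: \text{some }p>P\text{ divides }F(v)\text{ and }F(v')\text{ for some }v'\in\cS\setminus\{v\}\}.
\end{align*}
Outside these two sets the numbers $F^\sharp(v)$ are pairwise coprime. So \eqref{eq:cheb} gives
\begin{equation}\label{eq:lower}
L\ge(d-n+o(1))|\cS|\log X-O\big((|\mathcal M(P)|+|\mathcal C(P)|)\log X\big).
\end{equation}
We use three estimates, which are proved in Section \ref{sec5}.

\begin{lemma}\label{lem:galois}
For $F$ as in Theorem \ref{thm2} and all sufficiently large $J$, we have $|\mathcal C(JX^2)|\ll X^2/J$.
\end{lemma}

\begin{lemma}\label{lem:medium}
If $d<2n$, then $|\mathcal M(X^{n+\eta})|\ll(\eta+o(1))X^n$.
\end{lemma}

\begin{lemma}\label{lem:large}
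Assume \textup{(V)}. If $d\le2n$, then $|\mathcal C(X^{n+\eta})|=o(X^n)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $P=JX^2$ with $J$ fixed. There are $o(X^2)$ primes up to $P$, so Lemma \ref{lem:set} gives $|\mathcal M(P)|\ll(\eta+o(1))X^2$. Insert this and Lemma \ref{lem:galois} in \eqref{eq:lower}. Then let $\eta\to0$ and $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Take $P=X^{n+\eta}$ in \eqref{eq:lower}, apply Lemmas \ref{lem:medium} and \ref{lem:large}, and let $\eta\to0$.
\end{proof}

\section{Preliminary lemmas}\label{sec4}

\subsection{Quoted results}

\begin{theorem}[Selberg's sieve, {\cite[Theorem 4.1]{HR}}]\label{sieve}
Let $\mathcal Q$ be a set of primes $q\le z$. Suppose that, for squarefree $e$ composed of these primes, a finite sequence of integers has $g(e)Y+r_e$ terms divisible by $e$. Here $g$ is multiplicative and $0\le g(q)\le\min(1/2,C/q)$. Then the number of terms with no prime factor in $\mathcal Q$ is
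\[
\ll_C Y\prod_{q\in\mathcal Q}(1-g(q))+\sum_{e\le z^2}3^{\omega(e)}|r_e| .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 01]{HT}}]\label{mean}
If $f\ge0$ is multiplicative and bounded on prime powers, then
\[
\sum_{a\le x}f(a)\ll\frac{x}{\log x}\exp\Big(\sum_{p\le x}\frac{f(p)}p\Big).
\]
\end{theorem}

\begin{theorem}[Quantitative Hilbert irreducibility, \cite{Wa}]\label{hilbert}
Let $G\in\Z[t,y]$ be irreducible over $\Q$, of degree at most $D$, with $\deg_yG\ge2$ and coefficients bounded by $C\ge2$. The number of integers $1\le h\le H$ for which $G(h,y)$ has a rational root is $\ll_DH^{1/2}(\log CH)^{O(1)}$.
\end{theorem}

\subsection{Lemmas on lattices}
For an ideal $\fa$ of $\cO_K$ let $\Lambda_\fa=\{v\in\Z^n:\ell(v)\in\fa\}$, and let $\lambda(\fa)$ be its first minimum. Let $\mathcal D$ be a convex set of diameter $O(X)$. By the standard lattice point estimate, any coset of $\Lambda_\fa$ has
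\begin{equation}\label{eq:count}
\frac{\operatorname{vol}\mathcal D}{\det\Lambda_\fa}+O(\mathcal E(\fa))
\end{equation}
points in $\mathcal D$, where $\mathcal E(\fa)=1+(X/\lambda(\fa))^{n-1}$.

\begin{lemma}\label{lem:level}
Consider a family of $Q\ll X^n$ ideals. Suppose that each $\ell(w)$ with $0<|w|\le Q^{1/n}$ lies in at most $\tau$ of them, where $\tau\ge 1$. Then $\sum_\fa\mathcal E(\fa)\ll\tau X^{n-1}Q^{1/n}$. One may always take $\tau=X^{o(1)}$.
\end{lemma}

\begin{proof}
The ideals with $\lambda(\fa)>Q^{1/n}$ contribute $O(X^{n-1}Q^{1/n})$. Grouping the others by a shortest vector, they contribute
\[
\ll\tau\sum_{0<|w|\le Q^{1/n}}(X/|w|)^{n-1}\ll\tau X^{n-1}Q^{1/n}.
\]
The last claim is the divisor bound, as $\ell(w)\ne0$.
\end{proof}

Since $F$ is irreducible, no two conjugates of $\ell$ are proportional. The same holds modulo the primes above $p$, apart from finitely many exceptional $p$. For the other $p$, and distinct $\fp,\fp'$ above $p$, it follows that
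\begin{equation}\label{eq:det}
\begin{gathered}
\det\Lambda_\fp=p\ \text{ if }N\fp=p,\qquad \det\Lambda_{\fp\fp'}\ge p^2,\\
\det\Lambda_{\fp^k}\ge p^{\max(2,k)}\ \text{ if }N\fp^k>p .
\end{gathered}
\end{equation}
For exceptional $p$ we still have $\det\Lambda_{\fp^k}\gg p^{k/d}$.

\begin{proof}[Proof of Lemma \ref{lem:set}]
Sum \eqref{eq:count} over the prime ideals above $\mathcal P$. Since these have norm larger than $X$, Lemma \ref{lem:level} applies with $\tau\ll1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:small}]
Let $\fp$ run over the primes above $p\le X^{n-\eta}$, and put
\[
s(v)=\log\frac{|F(v)|}{F^\sharp(v)}=\sum_{\fp^k\mid\ell(v)}\log N\fp .
\]
Only ideals of norm $O(X^d)$ matter. There are $O(X^{n-\eta}\log X)$ such ideals $\fp^k$ and $\fp\fp'$, with $\fp,\fp'$ above the same prime. By Lemma \ref{lem:level}, their error terms in \eqref{eq:count} total $X^{n-\eta/n+o(1)}$.

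By \eqref{eq:det}, the sum of $(\log p)/\det\Lambda_\fa$ converges when $\fa$ runs over the ideals $\fp\fp'$ and the ideals $\fp^k$ of norm larger than $p$. Also $\ord_pF(v)-1$ is at most $d$ times the number of such ideals above $p$ that divide $\ell(v)$. This gives \eqref{eq:powers}.

For \eqref{eq:cheb} we must show that $s(v)$ has mean $(n-\eta+o(1))\log X$ on $\cS$. Since $0\le s(v)\ll\log X$, we may change $\cS$ in $\epsilon X^n$ elements, with $\epsilon$ arbitrarily small. By the description of $\cS$, it is then enough to treat a fixed residue class in the dilate by $X$ of a fixed cube not containing $0$. There \eqref{eq:count} and \eqref{eq:det} show that the mean is
\[
\sum_{N\fp=p\le X^{n-\eta}}\frac{\log p}{p}+o(\log X)=(n-\eta+o(1))\log X .\qedhere
\]
\end{proof}

\section{Large primes dividing values of $F$}\label{sec5}

\subsection{Shared primes for Galois binary forms}

\begin{proof}[Proof of Lemma \ref{lem:galois}]
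Let $v=(x,y)$ and $v'=(x',y')$ be distinct elements of $\cS$ whose values share a prime $p>JX^2$. Modulo a prime of $K$ above $p$ we have $x/y\equiv\alpha$ and $x'/y'\equiv\beta$ for some roots $\alpha,\beta$ of $F(t,1)$. We may fix this pair of roots. Then $p$ divides $G(v,v')$ for every integral bihomogeneous form $G$ that vanishes at $(\alpha,\beta)$.

Suppose a nonzero rational bilinear form vanishes at $(\alpha,\beta)$. We can write it as $\det(Mv,v')$ with $M$ integral and $M\alpha=\beta$, and then $M\in\cG$. Its value at $(v,v')$ is $O(X^2)$ and divisible by $p$, so it is zero for large $J$. This contradicts the choice of $\cS$. Hence $1,\alpha,\beta,\alpha\beta$ are linearly independent. This is impossible for $d=3$, so from now on $d=4$.

\smallskip\emph{A pencil of conics.}
The rational forms of bidegree $(1,2)$ vanishing at $(\alpha,\beta)$ form a space of dimension $6-4=2$. Write an integral basis as $(G_1,G_2)^T=Q(v')v$, where $Q$ is a $2\times2$ matrix of quadratic forms.

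The quartic $\det Q$ vanishes at $\beta$, so $\det Q=cF$. We have $c\ne0$. Otherwise $G_1,G_2$ would have a common rational factor of bidegree $(1,0)$ or $(1,1)$. The cofactors cannot vanish at $\beta$, so this factor would vanish at $(\alpha,\beta)$.

For $u=(u_1,u_2)\ne0$ write $(q_1^u,q_2^u)=uQ$. These two quadratic forms are linearly independent for every complex $u\neq 0$. Otherwise $u_1G_1+u_2G_2$ would be a linear form in $v$ times a quadratic form in $v'$. Such a product vanishes at no more than three of the four conjugates of $(\alpha,\beta)$.

The resultant $F^*(u)=\operatorname{Res}(q_1^u,q_2^u)$ is a quartic form. Its zeros are the left kernels of $Q$ at the four roots of $F$, where $Q$ has rank one. They are conjugate, and they are distinct by the independence just shown. So $F^*$ is irreducible.

\smallskip\emph{Parameters for $(v,v')$.}
The vector $Q(v')v$ is nonzero, divisible by $p$, and of size $O(X^3)$. So there is a primitive $u$ with $uQ(v')v=0$ and $|u|\ll X/J$. Then
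\[
uQ(v')=m\,(y,-x)
\]
for an integer $m$. As $v'$ is primitive, $m\mid F^*(u)$. The matrix $Q(v')$ has entries $O(X^2)$ and determinant of size $\gg X^4$, so $|m|\asymp|u|X$.

Fix $u$ and $m$. Then $v'$ determines $v$. The $2\times2$ minors of the coefficient matrix of $q_1^u,q_2^u$ are forms in $u$ with no common zero. So their greatest common divisor divides a fixed integer $\Delta_0\neq 0$. Suppose $q_1^u,q_2^u$ vanish modulo $m$ at two primitive vectors $v',v''$. By the Smith normal form, $m$ divides $\Delta_0$ times the cross product of $(x'^2,x'y',y'^2)$ and $(x''^2,x''y'',y''^2)$. This cross product has content $|\det(v',v'')|$. So the directions of the possible $v'$ are $\gg|m|/X^2$ apart, and there are $O(X/|u|)$ of them.

\smallskip\emph{Counting $(u,m)$.}
Restrict to dyadic ranges $|u|\asymp U$ and $|F^*(u)|\asymp U^4/t$ with $t\ge1$. Then $u$ lies in $O(1)$ sectors of angle $O(1/t)$. The complementary divisor $m'=|F^*(u)/m|$ has size $U^3/(Xt)\ll U^2/t$.

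Let $\rho(m')$ be the number of zeros of $F^*$ in $\PP^1(\Z/m'\Z)$. The vectors $u$ belonging to one such zero have directions $\gg m'/U^2$ apart, so there are $O(U^2/(tm'))$ of them. By Theorem \ref{mean}, the sum of $\rho(m')/m'$ over a dyadic range is $O(1)$. Summing over $t$ gives $O(U^2)$ pairs $(u,m)$.

The total is therefore $\ll\sum_{U\ll X/J}U^2\cdot X/U\ll X^2/J$, with $U$ dyadic.
\end{proof}

\subsection{Primes close to $X^n$}

\begin{proof}[Proof of Lemma \ref{lem:medium}]
Write $|F(v)|=pb$ with $X^{n-\eta}<p\le X^{n+\eta}$. Since $d-n\le n-1$, we have $b<X^{n-\eta}$. Let $a$ be the product of the distinct primes dividing $b$. By \eqref{eq:powers}, $b/a\le X^\eta$ for all but $o(X^n)$ vectors $v$. So we may assume
\[
X^{d-n-3\eta}\le a\le X^{d-n+2\eta}.
\]

For squarefree $m$ write
\[
\#\{v\in\Z^n\cap[-BX,BX]^n:m\mid F(v)\}=g(m)(2BX)^n+r_m ,
\]
where $g(m)$ is the density of zeros of $F$ modulo $m$. Apply inclusion--exclusion over the prime ideals dividing $m$, followed by \eqref{eq:count} and Lemma \ref{lem:level}. This gives
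\[
\sum_{m\le X^{n-1/2}}\mu^2(m)|r_m|\ll X^{n-1/(2n)+o(1)} .
\]
By \eqref{eq:det}, $g(q)=\#\{\fp:N\fp=q\}/q+O(q^{-2})$. Hence $\sum_{q\le z}g(q)=\log\log z+O(1)$.

Fix $q_0$ such that $g(q)\le1/2$ for $q>q_0$. For a given $a$, the value $F(v)$ is divisible by $a$ and by no prime $q\nmid a$ with $q_0<q\le X^{1/10}$. We apply Theorem \ref{sieve}. The moduli that occur are at most $aX^{1/5}\le X^{n-1/2}$, so the remainders total $o(X^n)$. The main term for $a$ is
\[
\ll\frac{X^n}{\log X}\,g^*(a),\qquad g^*(a)=\mu^2(a)g(a)\prod_{q\mid a,\ q>q_0}(1-g(q))^{-1}.
\]
Theorem \ref{mean}, applied to $ag^*(a)$, shows that $g^*$ has sum $O(1)$ over a dyadic range. There are $O(\eta\log X)$ such ranges.
\end{proof}

\subsection{Shared primes beyond $X^{n+\eta}$}\label{sec53}

\begin{proof}[Proof of Lemma \ref{lem:large}]
Suppose that $|\mathcal C(X^{n+\eta})|\gg X^n$ along a sequence $X\to\infty$. Let $E$ be the Galois closure of $K$. Fix
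\[
\gamma=\frac{\eta}{n^2},\qquad H=\lfloor X^{\gamma/4}\rfloor,\qquad \delta=\frac1{4([E:\Q]+1)},
\]
and an integer $k>(4n+4)/\gamma$.

For each $v\in\mathcal C(X^{n+\eta})$ choose a partner $v'$, a shared prime $p$, and a prime $\fP$ of $E$ above $p$ that divides $\ell(v)$. Then $\fP\mid\ell'(v')$ for some conjugate $\ell'$ of $\ell$. Since $d\le2n$, the number $p^2$ exceeds $|F(v)|$ and $|F(v')|$. For large $X$ it follows that
\[
\ord_\fP\ell(v)=1,\qquad\text{and}\qquad\Lambda_v=\{u\in\Z^n:\fP\mid\ell'(u)\}\ \text{ has index }p .
\]

\smallskip\emph{Step 1: removing quotients with small denominator.}
Put $\xi_v=\ell'(v')/\ell(v)$. All its conjugates are $O(1)$. Call $v$ \emph{special} if $g\xi_v\in\cO_E$ for some integer $1\le g\le X^{2\delta}$. For special $v$ there are $O(X^{1/2})$ possible values $\xi$ of $\xi_v$.

Given $\xi$ and $\ell'$, the vector $v$ lies in the subspace $\{u\in\Q^n:\xi\ell(u)\in\ell'(\Q^n)\}$. This subspace is proper. Otherwise $\xi\ell=\ell'\circ M$ for some $M\in\mathrm{GL}_n(\Q)$. Taking norms gives $M\in\cG$, while $v'=Mv$, contrary to the choice of $\cS$. So there are $O(X^{n-1/2})$ special vectors, and we discard them. We will reach a contradiction by finding another one.

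\smallskip\emph{Step 2: a subspace for each shared prime.}
Let $\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda_v$. We have $\lambda_1\le|v'|\le BX$ and $\lambda_n\gg p^{1/n}>X^{1+\eta/n}$. So for some $1\le j<n$,
\[
\lambda_{j+1}\ge X^\gamma\max(\lambda_j,BX).
\]
Let $U_v\subset\Q^n$ be spanned by vectors $b_1,\dots,b_j$ attaining the first $j$ minima, and put $U_{v,\Z}=U_v\cap\Z^n$. Then:
\begin{enumerate}
\item[(a)] $v'\in U_{v,\Z}$, since $|v'|<\lambda_{j+1}$.
\item[(b)] $U_{v,\Z}\subset\Lambda_v$. Indeed, $U_v\cap\Lambda_v$ has index $1$ or $p$ in $U_{v,\Z}$, and its covolume is $\ll\lambda_1\cdots\lambda_j\ll p/X$.
\item[(c)] Every vector of $\Lambda_v\setminus U_v$ has distance at least $\lambda_{j+1}-j\lambda_j\ge\frac12X^\gamma\lambda_j$ from $U_v\otimes\mathbb R$.
\end{enumerate}

Passing to a subsequence of $X$, we have a set $\mathcal B$ of $\gg X^n$ non-special vectors with the same fixed $\ell'$ and $j$. By averaging, there is $w\in\Z^n$ with $|w|\ll X$ such that
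\[
\mathcal H=\{1\le h\le H:w+he_1\in\mathcal B\}
\]
has $\gg H$ elements. For $h\in\mathcal H$ we write $U_h,\fP_h,v_h'$ for the data attached to $w+he_1$. Let $\Gr$ be the Grassmannian of $j$-planes in $n$-space, and put
\[
W=\PP^1\times\Gr,\qquad\mathcal T=\{(h,U_h):h\in\mathcal H\}\subset W(\Q).
\]

\smallskip\emph{Step 3: applying Vojta's inequality.}
Let $Y=(\PP^1)^n\times W^k$, and let $\pi:Y\to(\PP^1)^{n+k}$ forget the subspaces. Put $\Sigma_X=\{w\}\times\mathcal T^k\subset Y(\Q)$. Its points have logarithmic height $O(\log X)$.

\smallskip\noindent\textbf{Claim.} \emph{Every $\Q$-irreducible closed $V\subset Y$ has a nonempty open subset $V^\circ$ with one of two properties. Either all fibres of $\pi|_{V^\circ}$ have dimension less than $k$, or $V^\circ\cap\Sigma_X=\emptyset$ for all large $X$.}
\smallskip

We may assume that the generic fibre of $\pi|_V$ over its image has dimension at least $k$, and that $V$ meets some $\Sigma_X$. We may also assume that $V$ is geometrically irreducible, since otherwise its smooth locus has no rational point.

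For $1\le i\le k$, consider the subscheme of $Y_E$ given by
\[
f_i:=\ell(w+h_ie_1)=0,\qquad\ell'|_{U_i}=0,
\]
where $w,h_i$ now denote affine coordinates. Let $I_i$ be the ideal of its closure. It is nonzero on $V$, because $f_i\ne0$ on $\Sigma_X$. Blow up the product of all Galois conjugates of the $I_i$ on $V$, and resolve singularities. We get a birational morphism $\phi:\widetilde V\to V$ over $\Q$, with $\widetilde V$ smooth and projective, such that every $I_i$ becomes invertible on $\widetilde V_E$. This extends to a smooth projective model over $\Z[1/m]$ for some fixed $m$.

Choose continuous norms on the tangent bundle of $\widetilde V$ at infinity and at the primes dividing $m$, and use the model at the other primes. For $\widetilde P\in\widetilde V(\Q)$, the rational tangent vectors of norm at most $1$ at all finite places form a lattice. The logarithm of its covolume is $h_{K_{\widetilde V}}(\widetilde P)+O(1)$.

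Let $V^\circ$ be an open set over which $\phi$ is an isomorphism, and which avoids the image of the exceptional set in (V) for a small $\epsilon$. Suppose $P=\phi(\widetilde P)\in V^\circ\cap\Sigma_X$. Then $h_A(\widetilde P)\ll\log X$, so by (V) the lattice at $\widetilde P$ has covolume $O(X)$.

The tangent space $T_PY$ carries the lattice
\[
\Z^{n+k}\oplus\bigoplus_{i=1}^k\operatorname{Hom}(U_{i,\Z},\Z^n/U_{i,\Z}).
\]
Give $Y(\mathbb R)$ the standard product metric. The generator in a $\PP^1$ factor at an integer $t$ has length $1/(1+t^2)$. On each $\operatorname{Hom}$ factor the metric is equivalent to the operator norm.

By compactness, $d\phi$ is bounded at infinity and at the primes dividing $m$. Apply $d\phi$ to the lattice at $\widetilde P$ and multiply by a fixed power of $m$. We obtain a sublattice $\Gamma$ of the displayed lattice, spanning $T_PV$, with
\begin{equation}\label{eq:covol}
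\operatorname{covol}\Gamma\ll X .
\end{equation}
Let $\Gamma_0=\Gamma\cap\ker d\pi$. Its rank is at least $k$.

We show that every nonzero $u=(u_1,\dots,u_k)\in\Gamma_0$ has length $\gg X^\gamma$. Fix $i$ with $u_i\ne0$, and put $\fP=\fP_{h_i}$. For large $X$ it does not divide $m$. Let $b\in U_{i,\Z}$. Extend $b$ to a section of the tautological bundle near the reduction of $P$ modulo $\fP$, and put $g=\ell'(b)$. Both $f_i$ and $g$ lie in $I_i$. Near the reduction of $\widetilde P$ this ideal has a generator $t$, and $t(\widetilde P)\equiv0\pmod\fP$ by (b). Writing $f_i=tf'$ and $g=tg'$, we get
\[
f_i\,dg-g\,df_i=t^2(f'\,dg'-g'\,df').
\]
Evaluate this on the integral tangent vector at $\widetilde P$ that maps to $u$. Since $df_i(u)=0$ and $\ord_\fP f_i(P)=1$, we find $dg(u)\equiv0\pmod\fP$. In other words, $u_i(b)$ is represented by a vector of $\Lambda_v$, where $v=w+h_ie_1$. Now choose $b$ among $b_1,\dots,b_j$ with $u_i(b)\ne0$. By (c), $u_i$ has operator norm at least $\frac12X^\gamma$.

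By Minkowski's theorem, $\operatorname{covol}\Gamma_0\gg X^{\gamma k}$. The image $d\pi(\Gamma)$ lies in an orthogonal lattice whose generators have length at most $1$. So its covolume is at least the product of their lengths, which is $\gg X^{-2n}H^{-2k}$. Therefore
\[
\operatorname{covol}\Gamma\gg X^{\gamma k-2n}H^{-2k}\ge X^{\gamma k/2-2n}\ge X^2 .
\]
This contradicts \eqref{eq:covol} for large $X$, and proves the Claim.

\smallskip\emph{Step 4: many points of $\mathcal T$ lie on one curve.}
By Noetherian induction, $Y$ is a finite union of sets $V^\circ$ as in the Claim, independent of $X$. For large $X$, only those of the first kind meet $\Sigma_X$. Take the closures of their fibres over $w$. We find that $\mathcal T^k$ lies in a closed set $Z\subset W^k$ of dimension less than $2k$ and of degree $O(1)$. So $Z$ is cut out by equations of degree at most $D=O(1)$ in each factor.

Let $\overline{\mathcal T}\subset W$ be the common zero set of all forms of degree at most $D$ that vanish on $\mathcal T$. Replacing one coordinate at a time shows that $\overline{\mathcal T}^{\,k}\subset Z$. Hence $\dim\overline{\mathcal T}\le1$. By B\'ezout's theorem, $\overline{\mathcal T}$ has $O(1)$ components, each of degree $O(1)$. So some geometrically irreducible curve $C$ of degree $O(1)$ contains $\gg H$ points of $\mathcal T$.

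\smallskip\emph{Step 5: the curve is a graph.}
Choose a Pl\"ucker coordinate that does not vanish identically on $C$, and let $y$ be the ratio of another one to it. The image of $C$ under $(h,y)$ is an irreducible plane curve $G=0$ of degree $O(1)$. It has $\gg H$ rational points of height $X^{O(1)}$ with distinct values of $h$. A bounded number of them determine $G$, so we may take $G$ to have integer coefficients of size $X^{O(1)}$. Since $H$ is a power of $X$, Theorem \ref{hilbert} gives $\deg_yG=1$.

Thus all these ratios are rational functions of $h$. Clear denominators and remove common factors. We obtain a polynomial $\Psi(t)$ with coefficients in $\bigwedge^j\Z^n$ of size $X^{O(1)}$, and of degree at most $D$ (after enlarging $D$). Its entries have no common root, and their coefficients together have greatest common divisor $1$. For $h$ in a set $\mathcal H'\subset\mathcal H$ of size $\gg H$,
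\[
\Psi(h)=\pm g_h\,\omega_h,
\]
where $\omega_h$ is the wedge product of a basis of $U_{h,\Z}$ and $g_h$ is a positive integer.

We claim that $g_h\le X^\delta$ for some $h\in\mathcal H'$. By Cramer's rule, the entries of $\Psi$ generate an ideal of $\Z[t]$ containing a positive integer of size $X^{O(1)}$. Every $g_h$ divides this integer, so $g_h$ takes $X^{o(1)}$ values. If $g$ divides $\Psi(h)$ at $D+1$ distinct values of $h$, then $g$ divides their Vandermonde determinant. So these values span an interval of length at least $g^{1/D^2}$. The number of $h\in\mathcal H'$ with $g_h>X^\delta$ is therefore
\[
\ll X^{o(1)}\big(1+HX^{-\delta/D^2}\big)=o(H).
\]

\smallskip\emph{Step 6: the contradiction.}
Let $\Theta\in\cO_E[t]$ be an entry of the contraction of $\Psi(t)$ with $\ell'$. Divide by the linear polynomial $\ell(w+te_1)=\ell(w)+\alpha_1t$:
\[
\alpha_1^D\,\Theta(t)=\ell(w+te_1)\,\Theta_1(t)+\Theta_0 .
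\]
Here $\Theta_1\in\cO_E[t]$, and $\Theta_0\in\cO_E$ has norm $X^{O(1)}$.

For $h\in\mathcal H'$, property (b) gives $\fP_h\mid\Theta(h)$, and so $\fP_h\mid\Theta_0$. The primes $\fP_h$ are distinct, because $\fP_h=\fP_{h'}$ would divide $(h-h')\alpha_1$. There are $\gg H$ of them, each of norm larger than $X$. Hence $\Theta_0=0$.

A basis of $U_{h,\Z}$ extends to a basis of $\Z^n$. So the entries of the contraction of $\omega_h$ with $\ell'$ generate the ideal $\ell'(U_{h,\Z})\cO_E$. By (a), this ideal contains $\ell'(v_h')$. We conclude that
\[
\ell(w+he_1)\ \big|\ \alpha_1^D\,g_h\,\ell'(v_h')\qquad(h\in\mathcal H').
\]
Take $h$ with $g_h\le X^\delta$, and put $v=w+he_1$. Then $|N_{K/\Q}\alpha_1|^Dg_h\,\xi_v\in\cO_E$. For large $X$ this makes $v\in\mathcal B$ special, which is a contradiction.
\end{proof}

\section{Further thoughts and conjectures}\label{sec6}

\subsection{Forms in fewer variables}
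We expect that the restriction $n>d/2$ is unnecessary.

\begin{conjecture}
The formula \eqref{eq:main} holds for all $2\le n<d$. In particular, every irreducible binary form of degree $d\ge3$ that takes positive values satisfies
\[
\psi_F(N)\sim\Big(1-\frac2d\Big)\kappa_FN^{2/d}\log N .
\]
\end{conjecture}

The first two paragraphs of the proof of Lemma \ref{lem:galois} also give this when $\cG$ is transitive on the roots of a binary form, in any degree.

\subsection{What is missing}
The main obstacle is Lemma \ref{lem:medium}. When $d\ge2n$, the cofactor of a prime close to $X^n$ has size about $X^n$ or more, which leaves no room to sieve. For $d=2n$ this is the only gap. Under (V), the conjecture for all binary quartic forms would follow from one further estimate: the proportion of values with a prime factor in $(X^2,X^{2+\eta}]$ should tend to zero with $\eta$.

\begin{thebibliography}{99}
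\bibitem{BS} T. D. Browning and M. Swarbrick Jones, \emph{Counting rational points on del Pezzo surfaces with a conic bundle structure}, Acta Arith. 163 (2014).
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).
\bibitem{Ci} J. Cilleruelo, \emph{The least common multiple of a quadratic sequence}, Compos. Math. 147 (2011).
\bibitem{CRSZ} J. Cilleruelo, J. Ru\'e, P. \v Sarka and A. Zumalac\'arregui, \emph{The least common multiple of random sets of positive integers}, J. Number Theory 144 (2014).
\bibitem{Da} S. Daniel, \emph{On the divisor-sum problem for binary forms}, J. Reine Angew. Math. 507 (1999).
\bibitem{Gre} G. Greaves, \emph{Large prime factors of binary forms}, J. Number Theory 3 (1971).
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge University Press, 1988.
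\bibitem{Ki} N. Kimmel, \emph{The least common multiple of a bivariate quadratic sequence}, arXiv:2206.05817.
\bibitem{Mah} K. Mahler, \emph{Zur Approximation algebraischer Zahlen III}, Acta Math. 62 (1933).
\bibitem{Eq} \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.
\bibitem{May} J. Maynard, \emph{Primes represented by incomplete norm forms}, Forum Math. Pi 8 (2020).
\bibitem{MR} J. Maynard and Z. Rudnick, \emph{A lower bound on the least common multiple of polynomial sequences}, Riv. Mat. Univ. Parma 12 (2021).
\bibitem{Mc} D. McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. Lond. Math. Soc. 43 (2011).
\bibitem{Sa} A. Sah, \emph{An improved bound on the least common multiple of polynomial sequences}, J. Th\'eor. Nombres Bordeaux 32 (2020).
\bibitem{Si} J. H. Silverman, \emph{Generalized greatest common divisors, divisibility sequences, and Vojta's conjecture for blowups}, Monatsh. Math. 145 (2005).
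\bibitem{Vi} I. Viglino, \emph{Least common multiples of polynomial values: averaging, ray classes, and Galois statistics}, arXiv:2610.39911.
\bibitem{Vo} P. Vojta, \emph{Diophantine Approximations and Value Distribution Theory}, Lecture Notes in Math. 1239, Springer, 1987.
\bibitem{Wa} Y. Walkowiak, \emph{Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif}, Acta Arith. 116 (2005).
\end{thebibliography}

\end{document}
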